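\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Scat}{Scat}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathfrak D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jj}{\mathfrak j}
\newcommand{\UU}{\mathcal U}
\newcommand{\vK}{\mathrm v_K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\title[Theta reciprocity without skew-symmetrizability]{Valuative independence and theta reciprocity\\ without skew-symmetrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

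\begin{document}

\begin{abstract}
Cheung, Magee, Mandel and Muller proved valuative independence and theta reciprocity for cluster varieties with a skew-symmetrizable exchange matrix. We weaken the equalities $d_ib_{ij}+d_jb_{ji}=0$ defining such matrices to inequalities $d_ib_{ij}+d_jb_{ji}\geq 0$. In this generality the theta functions are positive and valuatively independent, and $\val_n(\vartheta_m)=\val_m(\check\vartheta_n)$ whenever both theta functions are Laurent polynomials. For many matrices, including all acyclic sign-skew-symmetric ones, every theta function is a Laurent polynomial, and we obtain reciprocal theta bases with no further hypothesis. We also show that reciprocity fails for some totally sign-skew-symmetric matrices, and that valuative independence fails for some consistent scattering diagrams.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

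\section{Introduction}

\subsection{Valuative independence and theta reciprocity for copositive seeds}

Let $M$ and $N$ be dual lattices. By a \textbf{seed datum} we mean a pair of maps $P\colon\Z^r\to M$ and $Q\colon\Z^r\to N$ such that $m_i=Pe_i$ and $n_i=Qe_i$ satisfy $m_i\cdot n_i=0$. Its exchange matrix is $B=Q^\top P$, so $b_{ij}=m_j\cdot n_i$. Put $z_i=x^{m_i}y_i$. Gluing tori along the mutations $E_i\colon x^m\mapsto x^m(1+z_i)^{m\cdot n_i}$ gives a space whose ring of functions is the \textbf{upper bound}
\[
\UU=\{f\in\Z[x^M][y]\;:\;E_i(f)\in\Z[x^M][y]\text{ for all }i\},
\]
as in \cite{BFZ}. The dual datum is $(Q,P)$, with exchange matrix $B^\top$. We mark its objects with a check, as in $\check\UU$ and $\check z_i=x^{n_i}y_i$.

The walls $(n_i^\perp,1+z_i,n_i)$ generate a consistent scattering diagram in $M_\R$. Counting its broken lines gives theta functions $\vartheta_m\in\Z[x^M][[y]]$, which may be infinite series. Each $n\in N_\R$ gives a valuation
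\[
\val_n\Big(\sum c_{m,q}x^my^q\Big)=\inf_{c_{m,q}\neq0}m\cdot n .
\]
When $B$ is skew-symmetrizable, Cheung, Magee, Mandel and Muller \cite[Thm.~1.1]{CMMM} proved two properties of these valuations which had been conjectured in \cite{GHKK}: valuative independence and theta reciprocity. Both proofs depend on skew-symmetrizability. The first needs the positivity theorem of \cite{GHKK}. The second uses a skew form to identify the scattering diagram with its dual. Neither the cluster algebras of \cite{FZ} nor the constructions above require such a form.

We call $B$, or the seed datum, \textbf{copositive} if there are positive integers $d_1,\dots,d_r$ with
\begin{equation}\label{eq:copos}
d_ib_{ij}+d_jb_{ji}\geq0\qquad\text{for all }i,j .
\end{equation}
Equivalently, $v^\top DBv\geq0$ for all $v\in\N^r$, where $D=\mathrm{diag}(d_i)$. Skew-symmetrizability is the case of equality. Dividing \eqref{eq:copos} by $d_id_j$ shows that $B^\top$ is also copositive.

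We will see that a copositive datum with $P$ and $Q$ injective has a positive chamber. The theta functions based there have the form
\begin{equation}\label{eq:F}
\vartheta_m=x^mF_a(z_1,\dots,z_r),\qquad a=Q^\top m,
\end{equation}
where the power series $F_a$ depends only on $B$ and $a$. For general $P$ and $Q$ we define $\vartheta_m$ by \eqref{eq:F}, which extends the convention of \cite[\S4.4]{CMMM}.

\begin{thm}\label{thm:main}
Let $(P,Q)$ be a copositive seed datum. Its theta functions have non-negative integer coefficients, and the following hold.
\begin{enumerate}
\item (Valuative Independence) For every $n\in N_\R$ and every $y$-adically convergent sum with coefficients $c_m\in\Z[[y]]$,
\[
\val_n\Big(\sum_m c_m\vartheta_m\Big)=\inf_{c_m\neq0}\val_n(\vartheta_m),
\]
provided that the infimum is not $-\infty$.
\item (Theta Reciprocity) If $\vartheta_m$ and $\check\vartheta_n$ are Laurent polynomials, then
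\[
\val_n(\vartheta_m)=\val_m(\check\vartheta_n).
\]
\end{enumerate}
\end{thm}

For example, the matrix
\begin{equation}\label{eq:ex}
B=\begin{pmatrix}0&1&1\\-1&0&1\\-2&-1&0\end{pmatrix}
\end{equation}
is not skew-symmetrizable, but it satisfies \eqref{eq:copos} with $d=(2,1,1)$. Here (see Example~\ref{eg:check})
\[
F_{-e_1}=1+z_1(1+z_3)^2+z_1z_2(1+z_3)^3,\qquad
\check F_{-e_3}=1+\check z_3(1+\check z_1)^2+\check z_2\check z_3(1+\check z_1)^3 .
\]
Reciprocity for this pair says that the $z_3$-degree of the first polynomial equals the $\check z_1$-degree of the second.

\subsection{Theta bases for upper bounds and line bundles}

A single theta function decides whether all theta functions, on both sides of the duality, are Laurent polynomials. Call $B$ \textbf{acyclic} if the indices can be ordered so that $b_{ij}\geq0$ for $i<j$.

\begin{thm}\label{thm:poly}
For a copositive matrix $B$, the following are equivalent:
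\begin{enumerate}
\item[(a)] $F_a$ is a polynomial for some $a\in\Z_{<0}^r$;
\item[(b)] $F_a$ is a polynomial for all $a\in\Z^r$;
\item[(c)] $\check F_a$ is a polynomial for all $a\in\Z^r$.
\end{enumerate}
These conditions hold if $B$ is acyclic, and they persist when off-diagonal entries of $B$ are increased. When they hold, the $\vartheta_m$ and the $\check\vartheta_n$ are valuatively independent $\Z[y]$-bases of $\UU$ and $\check\UU$, and $\val_n(\vartheta_m)=\val_m(\check\vartheta_n)$ for all $m$ and $n$.
\end{thm}

An acyclic matrix in which $b_{ji}<0$ implies $b_{ij}>0$ is copositive: take $d_1\gg d_2\gg\dots\gg d_r$. This covers every acyclic sign-skew-symmetric matrix, and so every acyclic exchange matrix in the sense of \cite{FZ,BFZ}. It also covers every non-negative matrix with zero diagonal. The application to line bundles in \cite[\S1.2]{CMMM} now extends at once.

\begin{cor}
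Let $B$ be acyclic and sign-skew-symmetric, or any other matrix satisfying the conditions of Theorem~\ref{thm:poly}. Fix finitely many $\nu_j\in N$ and $k_j\in\Z$. Then $\{f\in\UU:\val_{\nu_j}(f)\geq k_j\text{ for all }j\}$ has a basis consisting of the $\vartheta_m$ with $m$ in the convex polyhedron $\bigcap_j\{m:\val_m(\check\vartheta_{\nu_j})\geq k_j\}$.
\end{cor}

\subsection{Further details and discussion}

\subsubsection{The dual seed}
In \cite{CMMM}, $(Q,P)$ is called the chiral-Langlands dual, and reciprocity for it is proved under an integrality condition on $D$ and $B$. We need no such condition. The Langlands dual $(Q,-P)$ has the same walls as $(Q,P)$ with the positive and negative chambers exchanged, so our results apply to it as well.

\subsubsection{The hypotheses}
Copositivity cannot be omitted from Theorem~\ref{thm:main}(2), even in rank two (Example~\ref{eg:rank2}). For sign-skew-symmetric matrices of rank three, every violation of \eqref{eq:copos} leads to a failure of the reciprocity identity after the columns are rescaled (Proposition~\ref{prop:rank3}). This includes matrices that define cluster algebras.

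It is suggested in \cite[\S1.6.2]{CMMM} that valuative independence might not need positivity. Example~\ref{eg:nonpos} shows that consistency alone is not enough. The proviso in Theorem~\ref{thm:main}(1) is also necessary. If $r=1$ and $m\cdot n_1=-1$, then $x^m=\sum_{j\geq0}(-y_1)^j\vartheta_{m+jm_1}$, and the infimum is $-\infty$ when $m_1\cdot n<0$.

\subsubsection{What is not proved}
One would like reciprocity for every copositive $B$ and all $m,n$, with the value $-\infty$ allowed. We prove this only under the conditions of Theorem~\ref{thm:poly}. In particular, for skew-symmetrizable $B$, Theorem~\ref{thm:main}(2) does not recover the cases of \cite{CMMM} where a theta function is an infinite series. Our proof restricts $\check\vartheta_n$ to a disc, and an infinite series need not converge there.

\subsection{Related work}

Keel and Yu \cite{KY} construct theta functions by counting non-archimedean curves in a smooth affine log Calabi--Yau variety. Restricting functions to those curves gives their convexity result \cite[Lem.~15.6]{KY}. Theorem~\ref{thm:count} and Proposition~\ref{prop:ineq} adapt these two ideas. We assume neither smoothness nor affineness, and use \eqref{eq:copos} instead to control degenerations of curves.

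The closest recent work is that of Fei \cite{Fei} on upper Laurent phenomenon algebras with smooth spectrum. Fei computes the Keel--Yu counts by polynomial congruences and proves a bound like Proposition~\ref{prop:ineq}. When every exchange polynomial has constant term one, Fei also proves a reciprocity between mirror theta functions and smallest Newton polytopes. That theorem allows non-binomial exchanges. Ours has no condition on constant terms and has theta functions on both sides.

Blum and Liu \cite{BL} construct non-canonical valuatively independent bases for affine log Calabi--Yau varieties. For sign-skew-symmetric cluster algebras, positivity, a polytope basis, and dualities between $C$- and $G$-matrices are obtained by other methods in \cite{HL,LP,Liu}.

\subsection{Outline of the paper}

In \S\ref{sec:back} we fix notation and show that the positive chamber exists. In \S\ref{sec:discs} we show that the coefficients of theta functions count discs, which gives positivity. In \S\ref{sec:VIT} we deduce valuative independence by the tautness argument of \cite{CMMM}. In \S\ref{sec:TR} we prove reciprocity and Theorem~\ref{thm:poly}, and we end with matrices for which reciprocity fails.

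\section{Scattering diagrams, theta functions, and the positive chamber}\label{sec:back}

From now on $P$ and $Q$ are injective. We explain in \S\ref{sub:cons} why this loses nothing. We write $z^v=x^{Pv}y^v$ and $|v|=\sum v_i$.

\subsection{Scattering diagrams}\label{sub:scat}

We use the conventions of \cite[\S2]{CMMM}, over a power series ring with coefficients in $\Q$ and maximal ideal $I$. A \textbf{wall} $(W,f,\nu)$ has a normal $\nu\in N\setminus\{0\}$, a rational polyhedral cone $W$ spanning $\nu^\perp$, and a series $f\equiv1\bmod I$ in one monomial $x^\mu$ with $0\ne\mu\in\nu^\perp$. It is \textbf{outgoing} if $\mu\notin W$. Crossing it from the side where $\nu>0$ acts by $x^m\mapsto x^mf^{m\cdot\nu}$. A scattering diagram has finitely many walls modulo each $I^k$. It is \textbf{consistent} if the composite of the crossings along a path depends only on the endpoints. Let $\partial_\nu$ be the derivation $x^m\mapsto(m\cdot\nu)x^m$.

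\begin{thm}[{\cite[Thm.~5.6]{AG}; see also \cite[Thm.~2.1]{CMMM}}]\label{thm:scat}
A scattering diagram $\DD_{\mathrm{in}}$ whose walls are whole hyperplanes can be completed to a consistent diagram $\Scat(\DD_{\mathrm{in}})$ by adding outgoing walls. The completion is unique up to equivalence, modulo each $I^k$.
\end{thm}

The completion is built one order at a time (see also \cite[\S C.1]{GHKK}). For each codimension-two cell $\jj$, called a joint, one computes the logarithm of the composite around $\jj$ to the next order. Each nonzero term $c\,x^\mu\partial_\nu$ is then cancelled by a wall supported on $\jj-\R_{\geq0}\mu$. By uniqueness, $\Scat$ commutes with substitutions in the coefficients. We let $\DD$ be the completion of $\{(n_i^\perp,1+z_i,n_i)\}$.

\subsection{Broken lines and theta functions}

A point $p\in M_\R$ is \textbf{generic} if it lies on no rational hyperplane. Suppose $\xi$ lies on exactly one rational hyperplane $\nu^\perp$, with $\nu$ primitive. The walls through $\xi$ together act by $x^m\mapsto x^mf_\xi^{m\cdot\nu}$ for a series $f_\xi$, the \textbf{total function} at $\xi$.

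A \textbf{broken line} with ends $(m,p)$ is a piecewise linear path from infinity to $p$ with finitely many bends. Each segment carries a monomial $cx^w$ and has velocity $-w$, and the first monomial is $x^m$. At a bend $\xi$, the monomial $cx^w$ is replaced by a term of $cx^wf_\xi^{|w\cdot\nu|}$. The sum of the final monomials is $\vartheta_{m,p}$. Tracing backwards from a generic $p$, one sees that every segment lies on a line $Ap+\R w$ with $A\in\mathrm{GL}(M_\Q)$. So broken lines avoid all rational cones of codimension two.

\begin{lem}[{\cite{CPS}, \cite[Prop.~6.4]{GHKK}; see \cite[Lems.~2.2, 2.3]{CMMM}}]\label{lem:basic}
In a consistent diagram, the composite of the crossings along a path from $p$ to $p'$ sends $\vartheta_{m,p}$ to $\vartheta_{m,p'}$. In a formal sum $\sum c_{m,q}y^q\vartheta_{m,p}$, the coefficient of $x^my^q$ equals $c_{m,q}$ when $p$ is close enough to $m$.
\end{lem}

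\subsection{The positive chamber}

Let $C^+=\{p:p\cdot n_i>0\text{ for all }i\}$.

\begin{lem}\label{lem:chamber}
If $B$ is copositive, then no added wall of $\DD$ meets $C^+$ or the relative interior of a facet of $C^+$.
\end{lem}

\begin{proof}
We claim that a wall whose function involves $z^v$ lies in $\{\xi:\xi\cdot QDv\leq0\}$. This is clear for the initial walls. For an added wall $\jj-\R_{\geq0}Pv$, the vector $v$ is a sum of exponents of earlier walls containing $\jj$. So the inequality holds on $\jj$ by induction. It holds on the whole wall because $Pv\cdot QDv=v^\top DBv\geq0$.

A single wall is consistent, so for an added wall $v$ has at least two nonzero entries. Hence $\xi\cdot QDv>0$ on $C^+$ and on the interiors of its facets.
\end{proof}

For copositive $B$ we may therefore set $\vartheta_m=\vartheta_{m,p}$ for any generic $p\in C^+$.

\section{Discs and positivity}\label{sec:discs}

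\subsection{The counting formula}

Let $K$ be an algebraically closed field, complete for a valuation $\vK$ with value group $\R$ and residue characteristic zero. Let $\mm=\{\vK>0\}$ be its open unit disc. Fix $m\in M$, $v\in\N^r$ and a generic $p\in M_\R$. Choose $c_i\in K$ with $\vK(c_i)=p\cdot n_i$, and polynomials
\[
g_i\in c_i(1+\mm[\zeta]),\qquad \deg g_i\leq2|v|.
\]
Such tuples $g=(g_i)$ are Zariski dense among all tuples with this degree bound. So we may take $g$ to be \textbf{general}, that is, outside any given proper Zariski closed set.

A \textbf{disc of class $v$} is a tuple of monic polynomials $q_1,\dots,q_r\in K[\zeta]$ with $\deg q_i=v_i$ such that
\begin{itemize}
\item the roots of $\zeta q_1\cdots q_r$ are distinct and lie in $\mm$;
\item the function $Z_i=g_i\,\zeta^{m\cdot n_i}\prod_jq_j^{b_{ij}}$ equals $-1$ at every root of $q_i$.
\end{itemize}
These are equations of Bethe ansatz type.

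\begin{thm}\label{thm:count}
If $B$ is copositive and $g$ is general, then the coefficient of $x^mz^v$ in $\vartheta_{m,p}$ is the number of discs of class $v$.
\end{thm}

We first write the coefficient as an alternating sum of tropical counts. We then identify each tropical count with a number of solutions in which roots of the same $q_i$ may coincide. The signs remove those coincidences.

\subsection{Tropical discs}

This subsection follows the perturbation method of \cite{GPS} and does not use copositivity. Similar formulas appear in \cite{Man,MR}.

A set of \textbf{legs} is a finite set $L$ in which each $\ell$ has a type $i(\ell)\in\{1,\dots,r\}$ and a weight $k_\ell\in\Z_{>0}$. Put $\mu_\ell=k_\ell m_{i(\ell)}$ and $n_\ell=n_{i(\ell)}$. Let $\DD_L$ be the completion of the walls $(n_\ell^\perp,\exp(\epsilon_\ell x^{\mu_\ell}),n_\ell)$, where the $\epsilon_\ell$ are independent variables. Write $\mu_J=\sum_{\ell\in J}\mu_\ell$ and $\epsilon_J=\prod_{\ell\in J}\epsilon_\ell$. Let $T_L$ be the coefficient of $\epsilon_Lx^{m+\mu_L}$ in the theta function $\vartheta_{m,p}$ of $\DD_L$.

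A permutation $\pi\in S_v=\prod_iS_{v_i}$ gives a set of legs $L(\pi)$, with one leg of type $i$ and weight $k$ for each $k$-cycle in the $i$th factor.

\begin{lem}\label{lem:sign}
For the diagram $\DD$, the coefficient of $x^mz^v$ in $\vartheta_{m,p}$ is $|S_v|^{-1}\sum_{\pi\in S_v}\sgn(\pi)T_{L(\pi)}$.
\end{lem}

\begin{proof}
Give the $i$th initial wall the function $\exp(\sum_{k\le|v|}\lambda_{ik}x^{km_i})$, with independent variables $\lambda_{ik}$. Suppose $L$ has $j_{ik}$ legs of type $i$ and weight $k$. Substituting the sum of their $\epsilon_\ell$ for $\lambda_{ik}$ shows that $\prod\lambda_{ik}^{j_{ik}}$ has coefficient $T_L/\prod j_{ik}!$ in the theta function. Now substitute $\lambda_{ik}=(-1)^{k-1}y_i^k/k$, and use that this cycle type occurs $|S_v|/\prod k^{j_{ik}}j_{ik}!$ times.
\end{proof}

A \textbf{tree} on a set $J$ is a rooted binary tree with leaves labelled by $J$. We name each vertex by the set of leaves descending from it. For the tree on $\{\ell\}$ put $W_\tau=n_\ell^\perp$ and $\nu_\tau=n_\ell$. If $\tau$ has branches $\tau_1,\tau_2$ on $J_1,J_2$, put
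\[
W_\tau=(W_{\tau_1}\cap W_{\tau_2})-\R_{\geq0}\mu_J,\qquad
\nu_\tau=(\mu_{J_2}\cdot\nu_{\tau_1})\nu_{\tau_2}-(\mu_{J_1}\cdot\nu_{\tau_2})\nu_{\tau_1}.
\]
The vector $\nu_\tau$ is defined up to sign, and $\mu_J\cdot\nu_\tau=0$.

\begin{lem}\label{lem:walls}
Suppose the $n_\ell$ are linearly independent. Modulo all $\epsilon_\ell^2$, the diagram $\DD_L$ is equivalent to the set of walls $(W_\tau,1+\epsilon_Jx^{\mu_J},\nu_\tau)$, where $\tau$ runs over the trees on subsets $J\subset L$ with $\nu_\tau\neq0$.
\end{lem}

\begin{proof}
We follow the construction in \S\ref{sub:scat}, by induction on $|J|$. The $\epsilon_J$-term of the logarithm around a joint $\jj$ is a sum of iterated brackets of walls through $\jj$ whose leaf sets partition $J$. Walls with disjoint leaf sets have independent normals, and these normals vanish on $\jj$. So each bracket involves exactly two walls $\tau_1,\tau_2$. The cones $W_{\tau_1}$ and $W_{\tau_2}$ are defined by conditions on disjoint sets of the coordinates $n_\ell$. Hence they meet in codimension two, and a general point of the intersection is interior to both. Each pair therefore contributes one commutator along $W_{\tau_1}\cap W_{\tau_2}$.

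To find its sign, orient the normals so that $\mu_J\cdot\nu_{\tau_j}\geq0$, and put $X_j=\epsilon_{J_j}x^{\mu_{J_j}}\partial_{\nu_{\tau_j}}$. The two paths from the quadrant where both normals are positive to the opposite quadrant give
\[
e^{X_2}e^{X_1}\quad\text{and}\quad e^{X_1}e^{X_2}=e^{[X_1,X_2]}e^{X_2}e^{X_1},\qquad\text{where }[X_1,X_2]=\epsilon_Jx^{\mu_J}\partial_{\nu_\tau}.
\]
If $\nu_\tau\ne0$, it is positive on the quadrant that the first path passes through. So the stated wall restores consistency.
\end{proof}

Add a label $0$ with $\mu_0=m$. For $\eta\in\R^L$, a \textbf{tropical disc} is a tree $\tau$ on $L\cup\{0\}$ with a height $h(J)\geq0$ at each internal vertex, weakly increasing away from the root, such that
\begin{equation}\label{eq:trop}
\eta_\ell+p\cdot n_\ell+\sum_{\ell'\in L\cup\{0\},\ \ell'\neq\ell}h(\ell,\ell')\,\mu_{\ell'}\cdot n_\ell=0\qquad(\ell\in L).
\end{equation}
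Here $h(\ell,\ell')$ is the height of the smallest vertex containing $\ell$ and $\ell'$. There are $|L|$ internal vertices. Let $\Lambda_\tau$ be the square matrix of the system \eqref{eq:trop} in the unknown heights.

We map a tropical disc to $M_\R$ by starting from $p$ at height $0$ and moving with velocity $\mu_J$ along the edge leading to $J$. Then \eqref{eq:trop} says that the edge leading to the leaf $\ell$ lies in $\{\xi:\xi\cdot n_\ell+\eta_\ell=0\}$. The path to the leaf $0$ is the \textbf{spine}. Let $J_1,\dots,J_k$ be the branches leaving the spine, in order from the root. The spine arrives at the $j$th branch point with velocity $w_j=m+\mu_{J_j}+\dots+\mu_{J_k}$.

\begin{lem}\label{lem:tropcount}
Let $\eta=\delta\kappa$, where $\kappa\in\Z^L$ avoids a certain finite set of hyperplanes and $\delta>0$ is small. Then every tropical disc has positive, strictly increasing heights and $\det\Lambda_\tau\neq0$. Moreover $T_L=\sum|\det\Lambda_\tau|$, summed over all tropical discs.
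\end{lem}

\begin{proof}
A tropical disc violating the first claim puts $(p,\eta)$ on one of finitely many rational hyperplanes. Since $p$ is generic, our choice of $\eta$ avoids them.

Replace $M$ by $M\oplus\Z^L$ and $n_\ell$ by $(n_\ell,e_\ell)$, keeping the $\mu_\ell$. The new normals are independent, so Lemma~\ref{lem:walls} applies. Broken lines with ends $(m,(p,\eta))$ stay in the slice $M_\R\times\{\eta\}$. Work modulo $I^{|L|+1}$ and let $\delta\to0$. A wall $W$ meeting the slice converges to $W\cap M_\R$. The limits of codimension one form a consistent diagram, consisting of the initial walls of $\DD_L$ and outgoing walls. By Theorem~\ref{thm:scat} it is equivalent to $\DD_L$. Lines traced back from $p$ avoid all rational cones of codimension two, so for small $\delta$ the theta function of the slice equals that of $\DD_L$.

By Lemma~\ref{lem:walls}, the broken lines contributing to $T_L$ are thus the spines of the tropical discs. The branch $\tau_j$ on $J_j$ records the wall at the $j$th bend, and the coefficient is $\prod_j|w_j\cdot\nu_{\tau_j}|$.

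It remains to identify this product with $|\det\Lambda_\tau|$. Use edge lengths in place of heights, a unimodular change. The $(\ell,J)$ entry becomes $\mu_J\cdot n_\ell$ if $\ell\in J$, and $0$ otherwise. Suppose $J=\{\ell_1,\ell_2\}\subset L$ is a vertex. Expanding along its column replaces these two legs by one leg with exponent $\mu_J$ and normal $\pm((\mu_{\ell_2}\cdot n_{\ell_1})n_{\ell_2}-(\mu_{\ell_1}\cdot n_{\ell_2})n_{\ell_1})$. Repeating this leaves a triangular matrix with diagonal entries $\pm w_j\cdot\nu_{\tau_j}$.
\end{proof}

The next bound holds for all small $\eta$, including $\eta=0$.

\begin{lem}\label{lem:spine}
There is $\varepsilon>0$ such that, if $|\eta|\leq\varepsilon$, every tropical disc has $\varepsilon\leq h(0,\ell)\leq\varepsilon^{-1}$ for all $\ell\in L$.
\end{lem}

\begin{proof}
There are finitely many trees, so fix one. For each vertex $J\subset L$ there is a nonzero $\nu_J\in N\cap\mu_J^\perp$ such that $\xi\cdot\nu_J=O(|\eta|)$ along the edge leading to $J$. For a leaf take $n_\ell$. If the children of $J$ have independent normals, take a combination that kills $\mu_J$. If they have parallel normals, take either one.

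The $j$th branch point of the spine, at height $h_j$, maps to $p_j+h_jw_j$, where $p_1=p$ and $p_{j+1}=p_j+h_j\mu_{J_j}$. Suppose that $p_j=A_jp+O(|\eta|)$ for some $A_j\in\mathrm{GL}(M_\Q)$ depending only on the tree. Then
\[
A_jp\cdot\nu_{J_j}+h_j\,w_j\cdot\nu_{J_j}=O(|\eta|).
\]
The first term is nonzero because $p$ is generic. So for small $\eta$ we have $w_j\cdot\nu_{J_j}\neq0$, and $h_j$ is within $O(|\eta|)$ of a fixed nonzero number. The hypothesis then holds for $j+1$, with $A_{j+1}$ the composite of $A_j$ and a rational shear.
\end{proof}

\subsection{Collisions}

We now use copositivity to show that a collision between legs of different types imposes at least two conditions.

\begin{lem}\label{lem:collide}
Let $B$ be copositive, and let $J$ be a set of legs whose set of types $S$ has at least two elements. Consider the points $\rho\in(K^*)^S$ for which there are $s_\ell\in tK[[t]]$, distinct for distinct types, with
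\begin{equation}\label{eq:limit}
\lim_{t\to0}\ \rho_{i(\ell)}\prod_{\ell'\in J,\ i(\ell')\neq i(\ell)}(s_\ell-s_{\ell'})^{\mu_{\ell'}\cdot n_\ell}=-1\qquad(\ell\in J).
\end{equation}
These points lie in a closed subset of codimension at least two.
\end{lem}

\begin{proof}
Restrict $B$ and $D$ to $S$. Put $\omega(v',v'')=v'^\top DBv''$, and $v(C)=\sum_{\ell\in C}k_\ell e_{i(\ell)}$ for $C\subset J$. Raise \eqref{eq:limit} to the power $d_{i(\ell)}k_\ell$ and multiply over $\ell\in J$. For legs of types $i\ne j$, the difference $s_\ell-s_{\ell'}$ occurs with exponent $k_\ell k_{\ell'}(d_ib_{ij}+d_jb_{ji})\geq0$. All differences tend to $0$ while the limit is nonzero, so these exponents vanish. Thus $\omega$ is skew-symmetric. Multiplying only over $\ell\in C$ now gives
\begin{equation}\label{eq:subset}
\lim_{t\to0}\ \rho^{Dv(C)}\prod_{\ell\in C,\ \ell'\in J\setminus C}(s_\ell-s_{\ell'})^{\omega(v(\ell),v(\ell'))}=\pm1 .
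\end{equation}

A set $C$ containing two types splits into \emph{children}, according to the first $t$-adic coefficient in which its $s_\ell$ are not all equal. Start with $C=J$. As long as $v(C')$ is proportional to $v(J)$ for every child $C'$, replace $C$ by one of its children. We end with a set $C$ such that $v(C)$ is proportional to $v(J)$, but the vectors $v_\alpha=v(C_\alpha)$ of its children are not all proportional to $v(J)$.

Differences between $C_\alpha$ and $C_\beta$ have leading term $(\sigma_\alpha-\sigma_\beta)t^e$, with distinct $\sigma_\alpha\in K$ and $e>0$. The set $J\setminus C$ is a union of discarded children $C'$, and all differences between $C$ and a given $C'$ have the same leading term. So the $t$-adic order of the expression in \eqref{eq:subset} for $C_\alpha$ is a positive multiple of $\omega(v_\alpha,v(J))$. It follows that $\omega(v_\alpha,v(J))=0$ and
\begin{equation}\label{eq:coarse}
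\rho^{Dv_\alpha}\prod_{\beta\neq\alpha}(\sigma_\alpha-\sigma_\beta)^{\omega(v_\alpha,v_\beta)}=\pm1\qquad\text{for all }\alpha.
\end{equation}
Only finitely many such systems arise. It suffices to show that the $\rho$ solving any one of them, for some distinct $\sigma_\alpha$, form a set of codimension at least two.

The product of the equations \eqref{eq:coarse} is $\rho^{Dv(C)}=\pm1$. This is a hypersurface with logarithmic tangent space $H=(Dv(J))^\perp$. Suppose the solutions dominate one of its components. By generic smoothness, there is a solution at which every $\xi\in H$ lifts to a tangent vector $(\xi,\dot\sigma)$, so that
\begin{equation}\label{eq:tangent}
\xi\cdot Dv_\alpha+\sum_{\beta\neq\alpha}\omega(v_\alpha,v_\beta)\frac{\dot\sigma_\alpha-\dot\sigma_\beta}{\sigma_\alpha-\sigma_\beta}=0 .
\end{equation}
Define
\[
\xi(\zeta)=\xi-\sum_\beta\frac{\dot\sigma_\beta\,Bv_\beta}{\zeta-\sigma_\beta},\qquad
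\chi(\zeta)=\sum_\alpha\frac{Dv_\alpha}{\zeta-\sigma_\alpha}.
\]
The function $\xi(\zeta)\cdot\chi(\zeta)$ has no double poles, since $\omega(v_\alpha,v_\alpha)=0$. Its residues are the left sides of \eqref{eq:tangent}, and it vanishes at infinity. Hence it is zero. Also $\xi(\zeta)\in H$, since $\omega(v(J),v_\beta)=0$. As $\xi$ runs over a basis of $H$, so does $\xi(\zeta)$ for all but finitely many $\zeta$. Therefore $\chi(\zeta)$ is proportional to $Dv(J)$, and so are its residues $Dv_\alpha$. This contradicts the choice of $C$.
\end{proof}

\subsection{Proof of the counting formula}

Fix $L=L(\pi)$ and put $s_0=0$. Let $U_L\subset\mathbb A^L$ be the open set where all $s_\ell\neq0$ and legs of different types have different coordinates. Take $\kappa$ and $\delta$ as in Lemma~\ref{lem:tropcount}, with $|\delta\kappa|\leq\varepsilon$. For $u\in K^*$ consider the equations
\begin{equation}\label{eq:bethe}
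u^{\kappa_\ell}g_{i(\ell)}(s_\ell)\prod_{\ell'\in L\cup\{0\},\ \ell'\neq\ell}(s_\ell-s_{\ell'})^{\mu_{\ell'}\cdot n_\ell}=-1\qquad(\ell\in L)
\end{equation}
on $U_L$. Factors with exponent zero are omitted, and these include all pairs of the same type. Let $X_L(u)$ be the set of solutions in $\mm^L$. A solution is \textbf{simple} if the Jacobian with respect to $s$ is nonzero there.

Any solution with all $\vK(s_\ell)\geq0$ gives a tropical disc for $\eta=\vK(u)\kappa$, with heights $h(\ell,\ell')=\vK(s_\ell-s_{\ell'})$. Infinite heights do not enter \eqref{eq:trop}, and we replace them by a large constant.

\begin{prop}\label{prop:number}
If $B$ is copositive and $g$ is general, then $X_L(1)$ has exactly $T_L$ elements.
\end{prop}

\begin{proof}
\emph{Step 1: if $\vK(u)=\delta$, then $X_L(u)$ consists of $T_L$ simple solutions.}
Fix a tropical disc for $\eta=\delta\kappa$. At each internal vertex $J$, choose a leaf in each of the two branches, and let $\sigma_J$ be the difference of their coordinates. The $\sigma_J$ are linear coordinates on $\mathbb A^L$. If $J$ is the smallest vertex containing $\ell$ and $\ell'$, then $s_\ell-s_{\ell'}$ is $\pm\sigma_J$ plus a signed sum of $\sigma_{J'}$ with $J'\subsetneq J$. The heights increase strictly, so the points with these heights are exactly those with $\vK(\sigma_J)=h(J)$ for all $J$.

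Rescale the $\sigma_J$ to be units. Modulo $\mm$, the system \eqref{eq:bethe} becomes a monomial system with exponent matrix $\Lambda_\tau$. By Hensel's lemma there are exactly $|\det\Lambda_\tau|$ solutions with these heights, all simple. Now apply Lemma~\ref{lem:tropcount}.

\emph{Step 2: every solution with $u=1$ is simple.}
Consider a stratum of $U_L$ on which the $s_\ell$ take exactly $e$ values. It has dimension $e$. For $s$ in this stratum, \eqref{eq:bethe} prescribes $e$ values of the $g_i$. By the degree bound, the $e$ corresponding derivatives can still be chosen freely. The logarithmic Jacobian is a nonzero polynomial in them, with leading term $\prod_\ell(g'_{i(\ell)}/g_{i(\ell)})(s_\ell)$. So a non-simple solution at $s$ imposes $e+1$ conditions on $g$, and a general $g$ has none.

\emph{Step 3: no solution over $K[[t]]$, with generic point in $U_L$, has $u(0)=1$ and $s(0)\in(\mm\setminus\{0\})^L\setminus U_L$.}
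Suppose one does, and that the $s_\ell(0)$ take $e$ values. Let $J$ be the set of legs with a given value $\zeta$. For each type $i$ in $J$ put
\[
\rho_i=g_i(\zeta)\prod_{\ell'\in(L\cup\{0\})\setminus J}(\zeta-s_{\ell'}(0))^{\mu_{\ell'}\cdot n_i}.
\]
Then \eqref{eq:limit} holds for the series $s_\ell-\zeta$. If $J$ has one type, this is the single condition $\rho_i=-1$. At least one $J$ has several types, and it gives two conditions by Lemma~\ref{lem:collide}. For fixed $s(0)$, the $\rho_i$ for all the sets $J$ are independent linear functions of $g$. Again we have $e+1$ conditions on $g$ against $e$ parameters, which is impossible for general $g$.

\emph{Step 4: conservation of number.}
The simple solutions $(s,u)$ form a curve $\Sigma^\circ$, \'etale over $\mathbb G_m$. Let $\Sigma$ be its smooth projective model, so that $u\colon\Sigma\to\mathbb P^1$ is finite and flat. Let $A$ be the connected affinoid annulus $0\leq\vK(u)\leq\delta$.

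The locus in $u^{-1}(A)$ where $\min_\ell\vK(s_\ell)=0$ is a finite union of affinoid domains. If it were nonempty it would be infinite, so it would meet $\Sigma^\circ$. This contradicts Lemma~\ref{lem:spine}. Hence the locus $\Sigma'\subset u^{-1}(A)$ where all $\vK(s_\ell)\geq0$ is a union of connected components, and $s\in\mm^L$ on it. In particular $\Sigma'\to A$ is finite and flat of constant degree.

Each point of $\Sigma'$ is a limit of points of $\Sigma'\cap\Sigma^\circ$ with the same value of $\vK(u)$. So its $s_\ell$ are nonzero, by Lemma~\ref{lem:spine}. If $\vK(u)=\delta$, its $s_\ell$ are distinct, because only finitely many heights occur in Step 1. If $u=1$, then $s\in U_L$ by Step 3. In both cases the point solves \eqref{eq:bethe}, and it lies in $\Sigma^\circ$ by Steps 1 and 2. These fibers of $\Sigma'$ are therefore reduced and equal to $X_L(u)$. Comparing them gives $|X_L(1)|=T_L$.
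\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The group $S_v$ acts on $X=X_{L(\mathrm{id})}(1)$, and the fixed set of $\pi$ is $X_{L(\pi)}(1)$. By Lemma~\ref{lem:sign} and Proposition~\ref{prop:number}, the coefficient is
\[
\frac1{|S_v|}\sum_{s\in X}\ \sum_{\pi s=s}\sgn(\pi).
\]
Each stabilizer is generated by transpositions, so the inner sum vanishes unless the stabilizer is trivial. The coefficient is thus the number of free orbits. Taking $q_i=\prod_{i(\ell)=i}(\zeta-s_\ell)$ identifies the free orbits with the discs.
\end{proof}

\subsection{Consequences}\label{sub:cons}

Let $B$ be copositive. By Theorem~\ref{thm:count}, $\vartheta_{m,p}$ has non-negative integer coefficients for every generic $p$. The definition of a disc involves only $B$, $Q^\top m$ and $Q^\top p$, which proves \eqref{eq:F}.

Give $x^my^q$ the \textbf{degree} $m-Pq$. The mutations preserve this grading. The multiples $y^q\vartheta_m$ of degree $m_0$ are the series $x^{m_0}z^qF_{a+Bq}(z)$, where $a=Q^\top m_0$. In this degree, $\val_n$ depends only on $P^\top n$, up to the constant $m_0\cdot n$. So Theorems~\ref{thm:main} and~\ref{thm:poly} are statements about $B$ alone. It suffices to prove them for $M=\Z^{2r}$, $Pv=(Bv,v)$ and $Qv=(v,0)$, where $P,Q$ are injective and $P^\top,Q^\top$ are surjective.

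\begin{cor}\label{cor:regular}
If $\vartheta_m$ is a Laurent polynomial, then $\vartheta_m\in\UU$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:chamber}, $E_i(\vartheta_m)$ agrees to any given order with $\vartheta_{m,p}$ for some $p$ just across the $i$th facet of $C^+$. So its coefficients are non-negative. For $k>0$, the part of $\vartheta_m$ on which $n_i$ takes the value $-k$ is therefore $(1+z_i)^k$ times a non-negative series. No cancellation can occur in this product, so that series has finitely many terms.
\end{proof}

\section{Tautness and the Valuative Independence Theorem}\label{sec:VIT}

The theorem of \cite{CMMM} assumes that each wall has a positive function. This can fail for copositive $B$. If $r=2$, $b_{12}=1$ and $b_{21}=0$, then half of $n_2^\perp$ has total function $1+z_2+z_1z_2$, which is not a product of positive series in single monomials. We show that the total functions are positive, and that this is enough for the argument of \cite[\S3]{CMMM}.

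\subsection{Positivity of broken lines}

\begin{lem}\label{lem:total}
If $B$ is copositive, then every total function of $\DD$ has non-negative coefficients. Moreover $\val_n(\vartheta_{km,p})\geq k\val_n(\vartheta_{m,p})$ for $k\geq1$.
\end{lem}

\begin{proof}
Work modulo $I^j$. Choose an open convex cone around $\xi\in\nu^\perp$ that meets no joints, and no walls other than those through $\xi$. Choose $m$ with $m\cdot\nu=1$, so deep in this cone that it contains $m+Pv$ for all $|v|<j$. Let $p$ be a generic point of the cone with $p\cdot\nu<0$. Every broken line with ends $(m,p)$ stays in the cone and crosses $\nu^\perp$ once. So $\vartheta_{m,p}\equiv x^mf_\xi$, and Theorem~\ref{thm:count} gives the first claim.

For any $m$, the series $\vartheta_{m,p}^k$ is non-negative for all generic $p$. By Lemma~\ref{lem:basic}, it is a non-negative combination of theta functions, in which $\vartheta_{km,p}$ has coefficient one. The second claim follows.
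\end{proof}

In particular, the final exponent of every broken line occurs in the corresponding theta function.

\subsection{The minimizing exponent determines the theta function}

\begin{lem}\label{lem:taut}
Let $B$ be copositive, and let $n\in N_\R$ be injective on $M$. If the same exponent $w$ minimizes $n$ on both $\vartheta_{m,p}$ and $\vartheta_{m',p}$, then $m=m'$.
\end{lem}

\begin{proof}
Take broken lines $\Gamma,\Gamma'$ with ends $(m,p)$ and $(m',p)$ and final exponent $w$. Trace them back from $p$. If $m\neq m'$, they separate at some point $\xi\in\nu^\perp$. There they bend by different exponents $\mu\neq\mu'$ of the same power $f_\xi^e$, one of which may be $0$.

Each later bend is common to both lines. It adds an exponent $\mu_j$ of some $f_{\xi_j}^{e_j}$, where $e_j>0$ is the pairing of the current exponent with a primitive normal $\nu_j$. Let $T$ be the composite of the corresponding shears $w'\mapsto w'+e_j^{-1}(w'\cdot\nu_j)\mu_j$. Since $T\in\mathrm{GL}(M_\Q)$, we may assume by symmetry that $T(\mu'-\mu)\cdot n<0$.

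Take sufficiently divisible positive integers $k,k'$ with $k'/k$ small. Multiply the exponents of $\Gamma$ before $\xi$ by $k$. At $\xi$ bend by $(k-k')\mu+k'\mu'$, and afterwards apply the same shears as before. The new directions are close to the old ones. So the path traced back from $p$ with these directions meets the same hyperplanes at nearby points, where the total functions agree with the old ones to any prescribed order. Each new bend is a sum of the right number of old bends, so it is allowed by positivity.

We obtain a broken line with ends $(km,p)$ and final exponent $kw+k'T(\mu'-\mu)$. Hence $\val_n(\vartheta_{km,p})<k\,w\cdot n$, contradicting Lemma~\ref{lem:total}.
\end{proof}

\subsection{The Valuative Independence Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The inequality $\geq$ is clear. Terms of different degrees cannot cancel, so we may assume that the sum is $f=\sum_qc_qy^q\vartheta_{m_0+Pq}$ with $c_q\in\Z$. Let $\Xi\subset m_0+P\N^r$ be the set of $x$-exponents of its nonzero summands. By hypothesis $\varphi=\inf_{w\in\Xi}w\cdot n$ is finite.

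Choose $n_+\in N_\R$ positive on all the $m_i$, and a sequence $\epsilon\to0^+$, so that each $n+\epsilon n_+$ is injective on $M$. The sublevel sets of $n+\epsilon n_+$ on $\Xi$ are finite, so it has a unique minimizer $w_\epsilon$. By Lemma~\ref{lem:taut}, $w_\epsilon$ occurs in only one summand, and hence it occurs in $f$. For any $w\in\Xi$,
\[
\val_n(f)\leq w_\epsilon\cdot n\leq w\cdot n+\epsilon\,(w-m_0)\cdot n_+ .
\]
Letting $\epsilon\to0$ gives $\val_n(f)\leq\varphi$.
\end{proof}

\begin{eg}[Consistency is not enough]\label{eg:nonpos}
Let $M$ have basis $u_1,u_2,w,w'$. Put $m_i=w-u_i$ and $z_i=x^{m_i}y_i$ for $i=1,2$, and fix a generic $p$. Given $v\in\N^2\setminus\{0\}$, choose $\nu\in N$ with
\[
u_1\cdot\nu=-1,\qquad u_2\cdot\nu=|v|-1,\qquad w\cdot\nu=v_2-1,\qquad p\cdot\nu>0 .
\]
The last condition is arranged by the choice of $w'\cdot\nu$. Note that $Pv\cdot\nu=0$. Up to order $|v|$, adding the initial wall $(\nu^\perp,1+cz^v,\nu)$ adds $cx^{u_1}z^v$ to $\vartheta_{u_1,p}$ and does not change $\vartheta_{u_2,p}$. The same can be done with the indices exchanged.

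Proceeding order by order, we obtain a consistent diagram with $\vartheta_{u_i,p}=x^{u_i}+y_ix^w$ for $i=1,2$. The exponent $w$ cancels in $y_2\vartheta_{u_1,p}-y_1\vartheta_{u_2,p}$. So valuative independence fails whenever $w\cdot n<\min_iu_i\cdot n$.
\end{eg}

\section{The argument principle and the proof of Theta Reciprocity}\label{sec:TR}

\subsection{Restricting a function to a disc}

Let $B$ be copositive, and fix a generic $p\in C^+$. A nonzero homogeneous $f\in\check\UU$ is a monomial times a polynomial in $\check z$. Since $Q$ is injective, it has a unique term $cx^ny^q$ with $p\cdot n$ minimal. We call this its \textbf{lowest term}.

\begin{prop}\label{prop:ineq}
If $f\in\check\UU$ is homogeneous with lowest term $cx^ny^q$, then $\val_m(f)\leq\val_n(\vartheta_m)$ for all $m\in M$.
\end{prop}

\begin{proof}
Suppose $x^mz^v$ occurs in $\vartheta_m$. By Theorem~\ref{thm:count} there is a disc $(q_j)$ of class $v$. Define a ring homomorphism $\gamma\colon\Z[x^N][y]\to K(\zeta)$ by
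\[
\gamma(x^{n'})=\zeta^{m\cdot n'}\prod_jq_j^{m_j\cdot n'},\qquad\gamma(y_i)=g_i .
\]
Then $\gamma(\check z_i)=Z_i$. We count the zeros minus the poles of $\gamma(f)$ in $\mm$ in two ways. Note that the $g_i$ have no zeros in $\mm$.

The Gauss valuation of $Z_i$ is $p\cdot n_i$. So the ratio $\gamma(f)/\gamma(cx^ny^q)$ is $1$ plus a function of positive Gauss valuation. It is therefore a quotient of two polynomials with the same nonzero reduction modulo $\mm$, and it has equally many zeros and poles in $\mm$. The count for $\gamma(f)$ is thus the count for $\gamma(x^n)$, namely $(m+Pv)\cdot n$.

On the other hand, let $s$ be a root of $q_j$. Then $\gamma(x^{n'})$ has order $m_j\cdot n'$ at $s$, and $1+Z_j$ vanishes at $s$. Since $f\in\check\UU$, the part of $f$ on which $m_j$ takes the value $-k<0$ is divisible by $(1+\check z_j)^k$. So $\gamma(f)$ is regular at $s$. Its only possible pole in $\mm$ is at $0$, where its order is at least $\val_m(f)$.

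Hence $\val_m(f)\leq(m+Pv)\cdot n$. Now take the infimum over $v$.
\end{proof}

\subsection{Proof of Theta Reciprocity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The dual datum is copositive, so $\check\vartheta_n\in\check\UU$ by Corollary~\ref{cor:regular}. Its lowest term is $x^n$. Proposition~\ref{prop:ineq} gives $\val_m(\check\vartheta_n)\leq\val_n(\vartheta_m)$. Exchanging $P$ and $Q$ gives the opposite inequality.
\end{proof}

\subsection{Polynomiality and theta bases}

Let $F\in\Z[z]$ have constant term $1$. Call $F$ \textbf{$(B,a)$-regular} if $x^mF\in\UU$ when $Q^\top m=a$. Explicitly, for each $i$ and each $v$ with $v_i=0$, the coefficient of $z^v$ in $F$, as a polynomial in $z_i$, must be divisible by $(1+z_i)^{\max(0,-(a+Bv)_i)}$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $(*_B)$ be the statement that a $(B,a)$-regular polynomial exists for some $a\in\Z^r_{<0}$. Clearly (b) implies (a), and (a) implies $(*_B)$ by Corollary~\ref{cor:regular}. Given $(*_B)$, apply Proposition~\ref{prop:ineq} for the dual datum to $f=x^mF$. It shows that $a\cdot v$ is bounded below on the exponents $v$ of any one of the series $\check F_{a'}$. Since $a<0$, this gives (c). By symmetry, (c) implies $(*_{B^\top})$, which implies (b).

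Increasing the entries of $B$ preserves \eqref{eq:copos} and weakens the divisibility conditions, so it preserves $(*_B)$. Next let $B$ be acyclic, with $b_{ij}\geq0$ for $i<j$. The polynomial $1+z_j$ is $(B,a^{(j)})$-regular for
\[
a^{(j)}=-e_j+\sum_{i>j}\max(0,-b_{ij})e_i .
\]
Since $\UU$ is a ring, $\prod_j(1+z_j)^{k_j}$ is regular for $\sum_jk_ja^{(j)}$. This vector is negative when $0<k_1\ll\dots\ll k_r$, so $(*_B)$ holds.

Finally assume (a)--(c). Theorem~\ref{thm:main} gives reciprocity and valuative independence, and hence linear independence. By symmetry it remains to show that the $\check\vartheta_n$ span $\check\UU$. Let $f\in\check\UU$ be homogeneous with lowest term $cx^ny^q$. By Proposition~\ref{prop:ineq} and reciprocity, $\val_m(f)\leq\val_m(\check\vartheta_n)$ for all $m$. So the Newton polytopes in $N_\R$ satisfy
\begin{equation}\label{eq:newt}
\Newt(\check\vartheta_n)\subset\Newt(f).
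\end{equation}
Subtracting $cy^q\check\vartheta_n$ from $f$ keeps the degree, raises the lowest term, and does not enlarge the Newton polytope. After finitely many such steps we reach $0$.
\end{proof}

\begin{eg}\label{eg:check}
For the matrix \eqref{eq:ex}, the polynomial $F=1+z_1(1+z_3)^2+z_1z_2(1+z_3)^3$ is $(B,-e_1)$-regular. By \eqref{eq:newt} for the dual datum, $F_{-e_1}$ is supported in $\Newt(F)$. The divisibility conditions for $i=1,2,3$, taken in that order, then force $F_{-e_1}=F$. The same argument computes $\check F_{-e_3}$.
\end{eg}

\subsection{Examples: matrices that are not copositive}

\begin{eg}\label{eg:rank2}
Let $r=2$, $b_{12}=-1$ and $b_{21}=0$. The completion changes only the half of $n_2^\perp$ where $n_1>0$, whose total function becomes $1+z_2+z_1z_2$. So $C^+$ is still a chamber, and $F_{(1,-1)}=1+z_2+z_1z_2$. In the same way $\check F_{(-1,0)}=1+\check z_1+\check z_1\check z_2$. For $Q^\top m=(1,-1)$ and $P^\top n=(-1,0)$ we get
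\[
\val_n(\vartheta_m)=m\cdot n-1,\qquad\val_m(\check\vartheta_n)=m\cdot n .
\]
\end{eg}

Copositivity is unaffected by multiplying the columns of $B$ by positive integers. So the next result shows that, for sign-skew-symmetric matrices of rank three, no weaker condition with this invariance can give reciprocity for all $m$ and $n$.

\begin{prop}\label{prop:rank3}
Let $B$ be a $3\times3$ sign-skew-symmetric matrix that is not copositive. After its columns are multiplied by suitable positive integers, the following holds. For all generic $p\in M_\R$ and $\check p\in N_\R$, there are $m$ and $n$ with $\val_n(\vartheta_{m,p})<\val_m(\check\vartheta_{n,\check p})$, where the left side may be $-\infty$. No rescaling is needed if all row sums of $B$ are negative.
\end{prop}

\begin{proof}
Since $B$ is not acyclic, we may assume $b_{12},b_{23},b_{31}>0$. Choosing $d$ to give equality in two of the three conditions \eqref{eq:copos} shows that $|b_{21}b_{32}b_{13}|>b_{12}b_{23}b_{31}$. Hence there is a positive integer vector $v$ with $Bv<0$. After rescaling the columns by $v$, the vector $\mu=m_1+m_2+m_3$ satisfies $-\mu\in C^+$.

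Work modulo all $y_i^2$, where Lemma~\ref{lem:walls} describes $\DD$ and all broken lines are positive. Let $\tau$ be the tree with branches $\{1,2\}$ and $\{3\}$. Then $\nu_\tau\neq0$, because $b_{12}\neq0$ and $(m_1+m_2)\cdot n_3\neq0$. The wall $W_\tau$ contains $-\mu$, so it has an interior point $\xi\in C^+$. Fix a small $\epsilon>0$, and take a long lattice vector $w$ with direction close to $\xi-\epsilon p$. Then the ray $p+\R_{\geq0}w$ crosses $W_\tau$, and $m=w-\mu$ lies in $C^+$. So $x^mz_1z_2z_3$ occurs in $\vartheta_{m,p}$.

If $\mu\cdot n<0$, it follows that $\val_n(\vartheta_{m,p})<m\cdot n$. But $\val_m(\check\vartheta_{n,\check p})=m\cdot n$, because $m\in C^+$.
\end{proof}

\begin{eg}
Proposition~\ref{prop:rank3} applies without rescaling to
\[
B=\begin{pmatrix}0&3&-4\\-4&0&3\\3&-4&0\end{pmatrix}.
\]
This matrix is totally sign-skew-symmetric, so it defines a cluster algebra. To check this, let $\alpha_1,\alpha_2,\alpha_3$ be $|b_{12}|,|b_{23}|,|b_{31}|$, and let $\beta_1,\beta_2,\beta_3$ be the absolute values of the transposed entries. A mutation replaces one pair $(\alpha_k,\beta_k)$ by $(\beta_i\beta_j-\alpha_k,\ \alpha_i\alpha_j-\beta_k)$, and the matrix stays cyclic and sign-skew-symmetric if both numbers are positive. The first mutation gives $(13,5)$. By induction along any sequence without immediate repetitions, all entries stay at least $3$, and the newest pair satisfies $\alpha_k\geq\beta_i,\beta_j$ and $\beta_k\geq\alpha_i,\alpha_j$.
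\end{eg}

\end{document}
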